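\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Oo}{\mathcal O}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Ii}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\GG}{\mathbb G}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\sF}{\mathsf F}
\newcommand{\sU}{\mathsf U}
\newcommand{\sS}{\mathsf S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\title{The $p$--rank of lines versus subspaces of codimension two}
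\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime power $q=p^t$ and every $n\geq 4$, we compute the rank in characteristic $p$ of the inclusion matrix of $2$--dimensional versus $(n-2)$--dimensional subspaces of $\Fq^n$. The answer is expressed through the traces of the $t$--th powers of three explicit matrices of size at most four. It covers lines versus planes of ${\rm PG}(4,q)$, the smallest case to which Hamada's formula does not apply. The proof rests on a decomposition of Frobenius pushforwards in an admissible subcategory of ${\rm D}^b({\rm Gr}(2,n))$ on which the incidence correspondence induces a duality.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and $q=p^t$. For $r<s$, denote by $M_{r,s}(n,q)$ the zero--one matrix that records which $r$--dimensional subspaces of $\Fq^n$ lie in which $s$--dimensional ones. We are interested in its rank $\rk_p$ over a field of characteristic $p$. The rank in characteristic zero was found by Kantor \cite{Kan}, and in positive characteristic other than $p$ by Frumkin and Yakir \cite{FY}. In characteristic $p$ it is a long--standing problem of finite geometry (see \cite{CSX}, \cite{SinSur} and \cite[Section 4.3]{SS}).

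For $r=1$, and dually for $s=n-1$, the answer is Hamada's formula of 1968 \cite{Ham}. If $d_m$ is the coefficient of $z^m$ in $(1+z+\dots+z^{p-1})^n$, it says that $\rk_pM_{1,s}(n,q)-1$ is the trace of the $t$--th power of the matrix $(d_{pj-i})_{1\leq i,j\leq n-s}$. Bardoe and Sin \cite{BS} derived it from the submodule lattice of the permutation module on points. That lattice also underlies the Smith normal form of $M_{1,s}$ \cite{CSX} and the $p$--rank of the relation of non--trivial intersection \cite{SinInt}. These results do not cover inclusion when $1<r<s<n-1$. The first such case is that of lines and planes in ${\rm PG}(4,q)$.

We solve the problem for $(r,s)=(2,n-2)$, with no restriction on $p$, $t$ or $n$. Theorem \ref{th:main} states that
\begin{equation}\label{eq:main}
\rk_pM_{2,n-2}(n,q)=1+\tr A^t+\tr H^t-\tr \bar H^t,
\end{equation}
where the matrices $A,H,\bar H$ depend only on $n$ and $p$ and are given in (\ref{eq:matrices}). Together with Hamada's formula, this determines the $p$--ranks of all inclusion matrices with $n\leq 5$. For instance, lines versus planes of ${\rm PG}(4,q)$ have $2$--rank $76$, $2226$, $86266$ for $q=2,4,8$. We do not treat the other pairs $(r,s)$, as the proof uses that both sets of subspaces are Grassmannians of $2$--planes.

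The argument runs as follows. The columns of the complementary matrix are traces of Frobenius on the ideal sheaves of sub--Grassmannians of $X={\rm Gr}(2,n)$. These sheaves lie in a subcategory $\C\subset{\rm D}^b(X)$ generated by five exceptional bundles. Frobenius pushforward induces an endofunctor $\Phi$ of $\C$, and the incidence correspondence induces a duality $\Theta$ and a morphism $\sigma\colon\Theta\Phi\Theta\to\Phi$. We find seven bundles, permuted by $\Theta$, on each of which $\sigma$ maps onto a direct summand made of the same seven bundles. The rank is then a count of closed walks.

The Frobenius summands on ${\rm Gr}(2,n)$ were determined by Raedschelders, \v{S}penko and Van den Bergh \cite{RSV1}, \cite{RSV2} (for the iterated Frobenius, when $p\geq\max(n-2,3)$); see \cite{Ly} for multiplicities. We follow them in passing to the Frobenius kernel of the structure group, but do not use their decomposition theorems. Reading off the summands of a Frobenius pushforward from the cohomology of Frobenius pullbacks of an exceptional collection, as in Proposition \ref{prop:dec}, is the technique of \cite[Theorem 4.2]{Sam}.

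Section \ref{sec:coh} collects the cohomological prerequisites. In Section \ref{sec:dec} we decompose the pushforwards, and in Section \ref{sec:dual} we find the image of $\sigma$. Formula (\ref{eq:main}) is proved in Section \ref{sec:trace}, and Section \ref{sec:ex} contains examples.

\subsection*{Notation}
Let $k=\overline{\mathbb F}_p$, $V=k^n$ and $E=V^*$. All varieties are defined over $\mathbb F_p$, and $\sF$ is the $k$--linear Frobenius morphism. Functors are derived. The Frobenius twist of a module $M$ is $M^{(1)}$. The degree $m$ part of $k[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$ is denoted $\bar S^mE$. It has dimension $d_m$, and if non--zero it is a simple ${\rm GL}(E)$--module of highest weight $(p-1,\dots,p-1,b,0,\dots,0)$, see \cite{BS}.

Put $e_m=\binom nm$ and $h_m=\binom{n+m-1}{m}$, with $h_m=0$ for $m<0$, and $s_\lambda=\det(h_{\lambda_i-i+j})$. For $a\geq b\geq2$ set
\begin{gather*}
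[a,b]_0=s_{a-2,b-2},\qquad [a,b]_1=s_{a-1,b-1,1},\\
[a,b]_2=s_{a-1,b-1},\qquad [a,b]_3=s_{a-1,b-2}+s_{a-2,b-1}.
\end{gather*}
Let $H_{ij}=d_{pj-i}$ for $i=1,2,3$, and $H_{0j}=0$. For $0\leq i\leq3$ put $g_i=[p,p]_i$ and
\begin{align*}
\beta_i={}&[3p-1,p+1]_i-[3p,p]_i+n\big([2p,p]_i-[2p-1,p+1]_i\big)\\
&-2e_2g_i+H_{i4}-nH_{i3}-e_3H_{i1}.
\end{align*}
The matrices in (\ref{eq:main}), of sizes $4$, $3$ and $2$, are
\begin{equation}\label{eq:matrices}
\begin{gathered}
A=\big(\beta_i,\ H_{i1},\ 2g_i-H_{i2},\ H_{i3}\big)_{0\leq i\leq3},\\
H=(H_{ij})_{1\leq i,j\leq3},\qquad \bar H=(H_{ij})_{i,j\in\{1,3\}}.
\end{gathered}
\end{equation}
We assume $n\geq4p$ until the proof of Theorem \ref{th:main}, where this assumption is removed.

\section{Cohomology of homogeneous bundles on ${\rm Gr}(2,n)$}\label{sec:coh}

\subsection{Representations of ${\rm GL}_2$}
Let $\sU=k^2$ and $G={\rm GL}(\sU)$, with first Frobenius kernel $G_1$. For a dominant weight $\lambda$ put $\ell(\lambda)=\lambda_1-\lambda_2$. Let $\nabla(\lambda)=S^{\ell(\lambda)}\sU\otimes\det^{\lambda_2}$, $\Delta(\lambda)$ and $T(\lambda)$ be the induced, Weyl and indecomposable tilting modules. A module with a good filtration is called \emph{good}. We use freely the properties of good and tilting modules in \cite[II.4, II.E]{Jan}.

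\begin{proposition}\label{prop:gl2}
\begin{itemize}
\item[(a)] If $\ell(\nu)\leq p-2$, then ${\rm H}^j(G_1,T(\nu))$ is zero or $\nabla(\lambda)^{(1)}$ with $\ell(\lambda)=j$.
\item[(b)] If $\ell(\nu)\geq p-1$, then $T(\nu)$ is $G_1$--projective. Its $G_1$--invariants are $T(\lambda)^{(1)}$ if $\nu=p\lambda+(p-1,1-p)$, and zero otherwise.
\item[(c)] There is an exact sequence
\[
0\to\nabla(\lambda)^{(1)}\to\nabla(\nu^0)\to\dots\to\nabla(\nu^{\ell(\lambda)})\to0,
\]
where $\nu^j=p\lambda-(w_j,-w_j)$ and $(w_0,w_1,\dots)=(0,1,p,p+1,2p,\dots)$.
\item[(d)] If $M$ is good, then $\Ext^j_G(\nabla(\lambda),M)=0$ for $j>\ell(\lambda)/2$.
\end{itemize}
\end{proposition}

\begin{proof}
One may restrict to ${\rm SL}_2$. Part (a) is the rank one case of \cite{AJ}; in every characteristic it follows by induction from the Borel subgroup, cf.\ \cite[Section 10]{RSV1}. Part (b) follows from Donkin's formula $T(m_0+pm_1)=T(m_0)\otimes T(m_1)^{(1)}$ for $p-1\leq m_0\leq2p-2$ \cite{Don}. For (c), splice the standard sequences
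\[
0\to\nabla(a)^{(1)}\otimes\nabla(i)\to\nabla(pa+i)\to\nabla(a-1)^{(1)}\otimes\nabla(p-2-i)\to0
\]
with $i=0$ and $i=p-2$ (see \cite{Par}). Part (d) follows by induction from $0\to\nabla(a-2)\to\sU\otimes\nabla(a-1)\to\nabla(a)\to0$.
\end{proof}

\subsection{Bott's theorem}
Let $X={\rm Gr}(2,V)$, with tautological subbundle $\Uu$. Put $\Ee=\Uu^*$, $\Oo(1)=\det\Ee$ and $\Rr=\ker(E\otimes\Oo\to\Ee)$. We write $\Ee^\nu=S^{\ell(\nu)}\Ee\otimes(\det\Ee)^{\nu_2}$, and similarly $\Uu^\nu$.

\begin{lemma}\label{lem:bott}
For any $n\geq3$, let $\nu_1\geq\nu_2\geq2-n$ and $0\leq b\leq n-2$. If $\nu_2\geq1$, the only cohomology of $\Ee^\nu\otimes\Lambda^b\Rr$ is the induced ${\rm GL}(E)$--module $\nabla_E(\nu_1,\nu_2,1^b)$, in degree $0$. If $\nu_2=-b$ and $\nu_1\geq0$, the only cohomology is $S^{\nu_1}E$, in degree $b$. Otherwise the bundle is acyclic.
\end{lemma}

\begin{proof}
The first case is Kempf's theorem. For $\nu_2\leq0$, write $\Ee^\nu$ as the direct image of a line bundle on ${\rm Fl}(1,2;V)$ and project to $\mathbb P(V)$. On the fibres $\mathbb P^{n-2}$ we get $\Omega^b(b+\nu_2)$, which is acyclic unless $\nu_2=-b$. In that case the direct image is $\Oo(\nu_1)[-b]$.
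\end{proof}

Consider the set $\Sigma$ of the seven bundles
\begin{gather*}
\B_0=\Oo(-2),\quad\B_1=\Rr(-1),\quad\B_2=\Oo(-1),\quad\B_3=\Uu(-1)=\Ee(-2),\\
\A_1=\ker\varepsilon_1,\quad\A_2=\Lambda^2\Rr(-2),\quad\A_3=\Rr(-2)=\ker\varepsilon_3.
\end{gather*}
Here $\varepsilon_i\colon\Lambda^{4-i}E\otimes\B_0\to\B_i$, for $i=1,2,3$, is the surjective evaluation map.

\begin{corollary}\label{cor:bott}
\begin{itemize}
\item[(a)] If $\nu_2\geq2$, then $\B_i\otimes\Ee^\nu$ has no higher cohomology and $h^0=[\nu_1,\nu_2]_i$. The maps $\varepsilon_i$ are surjective on ${\rm H}^0(-\otimes\Ee^\nu)$.
\item[(b)] Let $m\geq2$. The bundles $\B_i\otimes\Ee^{(m,0)}$ and $\B_i\otimes\Ee^{(m-1,1)}$ have no cohomology, except for ${\rm H}^1(\B_1\otimes\Ee^{(m,0)})=S^{m-1}E$ and ${\rm H}^0(\B_i\otimes\Ee^{(m-1,1)})=S^{m-i}E$ for $i=2,3$.
\end{itemize}
\end{corollary}

\begin{proof}
Surjectivity for $i=1,2$ is the surjectivity of products of induced modules \cite[II.14.20]{Jan}. The rest follows from Lemma \ref{lem:bott}.
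\end{proof}

\subsection{An exceptional collection}
Let $\Pi=\{(2,2),(2,1),(1,1),(2,0),(1,0)\}$. The bundles $\Uu^\lambda$, $\lambda\in\Pi$, form an exceptional collection in every characteristic, so they generate an admissible subcategory $\C\subset{\rm D}^b(X)$. It is also generated by
\[
\TT=\{\Oo(-2),\ \Uu(-1),\ \Oo(-1),\ \Uu\otimes\Uu,\ \Uu\},
\]
and $\Ext^{>0}(\TT,\TT)=0$ \cite{BLV}. All objects of $\C$ are acyclic. Let $\pr\colon{\rm D}^b(X)\to\C$ be the right adjoint of the inclusion, and put $\Phi=\pr\circ\sF_*$. Since $(\Ee^\lambda)^*\in\C$ for $\lambda\in\Pi$, we have
\begin{equation}\label{eq:adj}
{\rm H}^*(\Phi K\otimes\Ee^\lambda)={\rm H}^*(K\otimes\sF^*\Ee^\lambda).
\end{equation}

There are right resolutions, starting in degree $0$,
\begin{equation}\label{eq:res}
\B_1\simeq[E\otimes\B_2\to\Uu],\qquad\A_2\simeq[\Lambda^2E\otimes\B_0\to E\otimes\B_3\to S^2\Uu].
\end{equation}
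Hence $\Sigma\subset\C$. Lemma \ref{lem:bott} gives the following values of ${\rm H}^*(K\otimes\Ee^\lambda)$:
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
 &(2,2)&(2,1)&(1,1)&(2,0)&(1,0)\\ \hline
\B_0&k&0&0&0&0\\
\B_3&E&k&0&0&0\\
\B_2&\Lambda^2E&E&k&0&0\\
\B_1&\Lambda^3E&0&0&E[-1]&k[-1]\\
\A_3&0&k[-1]&0&0&0\\
\A_2&0&0&0&k[-2]&0
\end{array}
\end{equation}
For $p=2$ the bundles $S^2\Uu$ and $(S^2\Ee)^*$ differ, but the first is an iterated extension of $(S^2\Ee)^*$, $\B_2$ and $\B_2[1]$. So the table also controls $\Ext^*(S^2\Uu,-)$.

\begin{lemma}\label{lem:coll}
The collection $\EE=(\A_2,\B_0,\B_3,\B_1,\B_2)$ is a full strong exceptional collection in $\C$, and $\B_1,\B_3$ are mutually orthogonal. Moreover, $\Hom(\A_2,\B_0)=\Lambda^2V$ and $\Hom(\A_2,\A_3)=\Hom(\A_3,\B_0)=V$.
\end{lemma}

\begin{proof}
The groups $\Ext^{>0}(\A_2,\B_i)={\rm H}^{>0}(\Lambda^2\Rr^*\otimes\B_i(2))$ vanish by Kempf's theorem. Everything else is read off from (\ref{eq:res}) and (\ref{eq:table}).
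\end{proof}

\section{The decomposition of Frobenius pushforwards}\label{sec:dec}

\subsection{Tilting bundles}
Let $\sS={\rm Sym}(\sU\otimes E)$ and let $\bar\sS$ be its quotient by the $p$--th powers of the variables. The $G$--module $\sS$ is good. The module $\bar\sS$ is tilting, being a tensor product of sums of modules $S^a\sU\otimes\det^b$ with $a<p$.

The variety $X$ is open in the stack $\mathfrak X=[{\rm Spec}\,\sS/G]$. We identify a $G$--module $M$ with the bundle $M\otimes\sS$ on $\mathfrak X$, so that $\nabla(\lambda)$ restricts to $\Uu^\lambda$. By the Cauchy formula and Lemma \ref{lem:bott},
\begin{equation}\label{eq:window}
{\rm H}^*(\mathfrak X,M)={\rm H}^*(X,M)\quad\text{if all weights of $M$ have entries }\leq n-2.
\end{equation}
Thus $\C$ may be regarded as a category of complexes on $\mathfrak X$, and $\Phi$ may be computed there. On $\mathfrak X$ we have $\sF_*M={\rm R}\Gamma(G_1,M\otimes\sS)$. Filtering $\sS$ by the degrees of its generators over $\sS^{(1)}$ shows that $\sF_*M$ is built from the \emph{pieces} ${\rm H}^j(G_1,M\otimes\bar\sS)^{(-1)}[-j]$. For $M\in\TT$, the weights of $M\otimes\bar\sS$ are non--zero with non--negative entries. So by Proposition \ref{prop:gl2} the pieces are sums of
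\begin{equation}\label{eq:pieces}
T(\lambda)\ \text{with }\lambda_2\geq1,\qquad\nabla(\lambda)[-\ell(\lambda)]\ \text{with }\lambda_1+\lambda_2\geq1,\ \ell(\lambda)\geq1.
\end{equation}

For $T\in\TT$ put $T^+=T$, with one exception: if $p=2$, let $\B_0^+=T(3,1)=\sU\otimes\sU\otimes\det$, an extension of $\nabla(3,1)$ by $\B_0$.

\begin{proposition}\label{prop:tilt}
Let $T,T'\in\TT$.
\begin{itemize}
\item[(1)] $\Ext^{>0}(\Phi T,K)=0$ for $K\in\TT\cup\EE$.
\item[(2)] $\Ext^1(\Phi T,\A_3)^*$ is, naturally in $T$, the multiplicity space of $T(3p-1,1)$ in $T\otimes\bar\sS$.
\item[(3)] We have $\pr T^+=T$, and every morphism $\Phi T\to T'$ extends to a morphism $\sF_*T^+\to T'^+$.
\end{itemize}
\end{proposition}

\begin{proof}
On $\mathfrak X$ the projection to $\C$ fixes $\nabla(\lambda)$ for $\lambda\in\Pi$. It kills $\nabla(\lambda)$ for $\lambda_1\geq3$, since then all factors $\nabla(\nu)$ of $\nabla(\lambda)\otimes\sS$ have $\nu_1\geq3$. The only other weight in (\ref{eq:pieces}) is $(2,-1)$. The Koszul complex
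\[
\mathcal K=[\Lambda^3E\otimes\nabla(2,2)\to\Lambda^2E\otimes\nabla(2,1)\to E\otimes\nabla(2,0)\to\nabla(2,-1)],
\]
in degrees $0,\dots,3$, restricts to $\Lambda^3\Rr(-2)$. It is right orthogonal to $\C$ by Lemma \ref{lem:bott}. Hence $\pr\nabla(2,-1)[-3]$ consists of its first three terms, placed in degrees $1,2,3$.

Thus $\Phi T$ is an iterated extension of $\B_0,\B_2,\B_3$ in non--negative degrees and of $\Uu[-1]$, $S^2\Uu[-2]$, $S^2\Uu[-3]$. With (\ref{eq:table}), this gives (1). Among the $\Uu^\lambda$, $\lambda\in\Pi$, the functor $\Ext^*(-,\A_3)$ is non--zero only on $\B_3$. The copies of $\B_3$ in degree $0$ come from the summands $T(3p-1,1)$. Those in degree $1$ come from ${\rm H}^1$ of the same graded part of $T\otimes\bar\sS$, so they do not cancel. This gives (2).

For (3) it suffices to show that $\Ext^1(C,T'^+)=0$ on $\mathfrak X$, where $C$ is the cone of $\Phi T\to\sF_*T^+$. For odd $p$, the object $C$ is built from tilting modules, copies of $\mathcal K$, and modules $\nabla(\lambda)[-\ell(\lambda)]$. So Proposition \ref{prop:gl2}(d) applies.

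For $p=2$ there are two more contributions. The first is the quotient $\nabla(3,1)$ of a piece $T(3,1)$. The degree four part of $T'^+\otimes\sS$ is a quotient, with good kernel, of $\sU\otimes M$ for a tilting module $M$. As $\sU\otimes\nabla(3,1)$ is tilting, Proposition \ref{prop:gl2}(d) gives $\Ext^1_G(\nabla(3,1),T'^+\otimes\sS)=0$. The second is $\sF_*\nabla(3,1)$. Here $\bar\sS$ is a sum of powers of $\det$ and of modules $\sU\otimes M$ with $M$ tilting. Since $T(3,1)$ is $G_1$--projective, the pieces are tilting modules and modules $\nabla(\lambda)[-j]$ with $\ell(\lambda)=j+1$. Again (d) applies.
\end{proof}

\subsection{The bundles $\B_i$}
For $K\in\Sigma$, let $\mu_i(K)$ be the quotient of $\Hom(K,\Phi\B_i)$ by the morphisms that are not split injective. It is a ${\rm GL}(E)$--module, and its dimension is the multiplicity of $K$ in $\Phi\B_i$. Note that ${\rm GL}(E)$ acts on the target of $\sF$ through Frobenius, so composition is equivariant as a map $\Hom(K',K)^{(1)}\otimes\Hom(K,\Phi\B_i)\to\Hom(K',\Phi\B_i)$.

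\begin{proposition}\label{prop:dec}
For $0\leq i\leq3$, the object $\Phi\B_i$ is a direct sum of bundles from $\EE\cup\{\A_3\}$. We have
\begin{gather*}
\mu_i(\B_2)={\rm H}^0(\B_i(p)),\qquad\mu_i(\A_2)={\rm H}^2(\B_i\otimes\sF^*\Ee^{(2,0)}),\\
\mu_i(\A_3)={\rm H}^1(\B_i\otimes\sF^*\Ee^{(2,1)}).
\end{gather*}
The first two spaces have dimensions $g_i$ and $g_i-H_{i2}$. For $j=1,3$ we have $\mu_0(\B_j)=0$, and $\mu_i(\B_j)=\bar S^{pj-i}E$ if $i\geq1$.
\end{proposition}

\begin{proof}
Let $M=\Phi\B_i$. By (\ref{eq:adj}), Proposition \ref{prop:gl2}(c) and Corollary \ref{cor:bott}, ${\rm H}^j(M\otimes\Ee^\lambda)=0$ for $\lambda\in\Pi$ and $j>\ell(\lambda)$. By (\ref{eq:res}), it follows that $\Ext^{>0}(K,M)=0$ for $K\in\EE\setminus\{\B_3\}$, and $\Ext^{>1}(\B_3,M)=0$.

Write $M$ as a minimal complex of sums of bundles from $\EE$. It lies in non--negative degrees, since $\Ext^{>0}(M,\EE)=0$ by Proposition \ref{prop:tilt}(1) and (\ref{eq:res}). A summand $K$ in degree $j$ on which the differential vanishes gives $\Ext^j(K,M)\neq0$. Going through $\EE$ from right to left, we find $M=[M^0\to\B_3^{\oplus r}]$. Since $\Ext^1(\B_0,M)=0$, the term $M^0$ has a summand mapping by $\varepsilon_3^{\oplus r}$. All maps from $\B_0$ or $\A_2$ to $\B_3$ factor through $\varepsilon_3$. Hence $M$ is the sum of $\A_3^{\oplus r}$ and of bundles from $\EE$.

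Table (\ref{eq:table}) now gives the displayed formulas, and $\mu_i(\B_1)={\rm H}^1(\B_i\otimes\sF^*\Ee)$, which is computed by Corollary \ref{cor:bott}(b). For $i\geq1$ we have
\[
\dim\mu_i(\A_2)-nh_{p-i}=\chi(\B_i\otimes\sF^*\Ee^{(2,0)})=g_i-h_{2p-i},
\]
and $h_{2p-i}-nh_{p-i}=H_{i2}$. For $i=0$ the terms with $h$ are absent.

Finally, $\mu_i(\B_3)=\Ext^1(M,\A_3)^*$, and we use Proposition \ref{prop:tilt}(2). Put $\nu=(3p-1,1)$. This is not a weight of $\B_0\otimes\bar\sS$. For $i=2,3$ no weight of $\B_i\otimes\bar\sS$ exceeds $\nu$, and the $\nu$--weight space is $\bar S^{3p-i}E$.

For $i=1$, by (\ref{eq:res}), we need the kernel of the map on multiplicity spaces of $T(\nu)$ induced by $E\otimes\det\otimes\bar\sS\to\sU\otimes\bar\sS$. In a basis $u_1,u_2$ of $\sU$, this map is $e\otimes f\mapsto u_1\otimes(u_2e)f-u_2\otimes(u_1e)f$. It is injective on $\Hom_G(\Delta(\nu),-)$. It is therefore bijective there, as both sides have the character of $E\otimes\bar S^{3p-2}E$. So the map of multiplicity spaces is surjective. In the target, $T(3p,0)$ has multiplicity space $\bar S^{3p-1}E$ and contains $\nabla(\nu)$ once. Thus the kernel has the character of $\bar S^{3p-1}E$, which is simple.
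\end{proof}

The resolution of $\sF^*S^4\Ee$ in Proposition \ref{prop:gl2}(c) ends with $\Ee^{(3p-1,p+1)}\to\Oo(2p)$. Let $J_i$ and $Y_i$ be the image and the cokernel of
\[
{\rm H}^0(\B_i\otimes\Ee^{(3p-1,p+1)})\to{\rm H}^0(\B_i(2p))=\Hom(\B_0,\Phi\B_i).
\]

\begin{lemma}\label{lem:J}
\begin{itemize}
\item[(1)] The map $\varepsilon_i$ induces a surjection $\Lambda^{4-i}E\otimes J_0\to J_i$. The same holds for $Y$, $\mu(\B_2)$, $\mu(\A_2)$ and $\mu(\A_3)$.
\item[(2)] All weights of $Y_0$ and $\mu_0(\A_3)$ have entries $\leq p-2$.
\item[(3)] $\dim J_i=\beta_i+e_3H_{i1}+e_2g_i+nH_{i3}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By Proposition \ref{prop:gl2}(c) and Corollary \ref{cor:bott}, each space is naturally a quotient of some ${\rm H}^0(\B_i\otimes\Ee^\nu)$ with $\nu_2\geq2$. Apply Corollary \ref{cor:bott}(a).

(2) Both spaces have the form ${\rm H}^{\ell(\lambda)}(G,\nabla(\lambda)^{(1)}\otimes\det^2\otimes\sS)$ with $\ell(\lambda)>0$. As a functor of the last factor, this is right exact on good modules and vanishes on $G_1$--projective tilting modules. The part of $\sS$ of weight $\alpha$ is $\bigotimes_lS^{\alpha_l}\sU$. If some $\alpha_l\geq p-1$, it is a quotient of some $S^{p-1}\sU\otimes\sU^{\otimes m}$ with good kernel, and so contributes nothing.

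(3) Let $\mathcal L=[\Lambda^4E\to\Lambda^3E\otimes\Ee\to\dots\to S^4\Ee]$ be the Koszul complex in degrees $-4,\dots,0$. On $X$ it is $\Lambda^4\Rr[4]$. By Corollary \ref{cor:bott}, ${\rm H}^j(\B_i\otimes\sF^*\mathcal L)$ vanishes for $j>4$ and equals $Y_i$ for $j=4$. We claim that it vanishes for $j<4$.

By (\ref{eq:res}) and (\ref{eq:window}), it suffices to check this for ${\rm H}^j(\mathfrak X,P\otimes\mathcal L)$, where $P$ is as in (\ref{eq:pieces}). The good module $\nabla(\lambda)\otimes S^m\sU^*\otimes\sS$ has invariants only if $\lambda_2\leq0$ and $\lambda_1\leq m$. Suppose $\lambda_2\leq0$. If $\lambda_1=4$, only the last term of $\mathcal L$ contributes, in degree $\ell(\lambda)\geq4$. If $1\leq\lambda_1\leq3$, we get the cohomology of $\Uu^\lambda\otimes\Lambda^4\Rr$, which is zero by Lemma \ref{lem:bott}. This proves the claim, and so
\[
\dim Y_i=\sum_{m=1}^4(-1)^me_{4-m}\,\chi(\B_i\otimes\sF^*S^m\Ee).
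\]
Expand by Proposition \ref{prop:gl2}(c). The first two terms of the four resolutions contribute $-H_{i4}$ in total, and the last term for $m=4$ contributes $h^0(\B_i(2p))$. The remaining terms give (3).
\end{proof}

\section{The incidence correspondence}\label{sec:dual}

\subsection{The duality}
Let $X'={\rm Gr}(2,E)$. All of the above applies to $X'$, with $V$ and $E$ exchanged. We use the same letters for its bundles, and write $\C'$ for its subcategory. Let $Z\subset X\times X'$ be the variety of pairs $(x,y)$ with $x\subset y^\perp$. It is the zero locus of a regular section of $\Ee\boxtimes\Ee$. By the Koszul resolution, its ideal sheaf $\Ii$ lies in the category generated by $\TT\boxtimes\TT$.

For $K\in{\rm D}^b(X)$ define $\Theta K\in\C'$ by
\[
\Hom(\Theta K,L)=\Hom(\Ii,K\boxtimes L[3]),\qquad L\in{\rm D}^b(X').
\]
Then $\Theta K=\Theta\pr K$. The contravariant functor in the other direction is also denoted $\Theta$. For $K\in\C$ one may replace $\Ii[1]$ by $\Oo_Z$, and obtains $\Theta K=(\pi'_*\pi^*K(2))^\vee(-2)$, where $\pi,\pi'$ are the projections of $Z$.

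\begin{lemma}\label{lem:theta}
The functors $\Theta$ are mutually inverse anti--equivalences between $\C$ and $\C'$. They fix $\B_0$ and exchange $\A_i$ with $\B_i$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
On the fibre ${\rm Gr}(2,y^\perp)$ of $\pi'$, the bundle $\Rr$ is an extension of the corresponding bundle of the fibre by $y\otimes\Oo$. By Lemma \ref{lem:bott}, for $K=\B_0,\B_1,\B_2,\B_3,\A_1,\A_2,\A_3$ the only cohomology of $K(2)$ on the fibre is ${\rm H}^0$, equal respectively to
\[
k,\quad\Lambda^3E/(\Lambda^2y\wedge E),\quad\Lambda^2(E/y),\quad E/y,\quad\Lambda^2y\wedge E,\quad\Lambda^2y,\quad y.
\]
Dualizing gives the stated values. For $K\in\EE$ the adjunction morphism $\Theta\Theta K\to K$ is a non--zero endomorphism of an exceptional object, hence invertible.
\end{proof}

In particular, $\GG=\Theta\EE=(\A_2,\A_1,\A_3,\B_0,\B_2)$ is a full strong exceptional collection. Order $\Sigma$ by
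\[
\A_2<\A_1<\A_3<\B_0<\B_3<\B_1<\B_2.
\]
For $j=1,3$ there is an exact sequence
\begin{equation}\label{eq:ses}
0\to\A_j\to\Lambda^{4-j}E\otimes\B_0\to\B_j\to0.
\end{equation}
These sequences and the collections $\EE$, $\GG$ give:

\begin{corollary}\label{cor:ext}
The bundles in $\Sigma$ are exceptional, and $\Hom(K,L)=0$ for $K>L$. The only non--zero higher $\Ext$ groups between them are $\Ext^1(\B_j,\A_j)=k$ for $j=1,3$.
\end{corollary}

Put $\Phi^!=\Theta\Phi\Theta$. Apply $\sF_*$ to the universal morphism $\Ii\to K\boxtimes\Theta K[3]$, and compose with the natural map $\theta\colon\Ii\to\sF_*\Ii$. This gives a morphism
\begin{equation}\label{eq:sigma}
\Theta\Phi K\to\Phi\Theta K,
\end{equation}
natural in $K\in{\rm D}^b(X)$. On both $\C$ and $\C'$ we obtain a natural transformation $\sigma\colon\Phi^!\to\Phi$. The construction is symmetric in $K$ and $\Theta K$, so $\Theta\sigma_K=\sigma_{\Theta K}$.

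\begin{lemma}\label{lem:conn}
If $M\in\Sigma$ or $M=\ker\varepsilon_2$, then $\Ext^{>0}(\GG,\Phi^!M)=0$.
\end{lemma}

\begin{proof}
The bundle $S^2\Uu$ is the cone of $\B_2\to\Uu\otimes\Uu$. So by (\ref{eq:res}) and (\ref{eq:ses}), $\Theta M$ is an iterated extension of objects $T[-j]$ with $T\in\TT$ and $j\geq0$. Here $\Theta\ker\varepsilon_2$ is the cokernel of the embedding of $\A_2$ in (\ref{eq:res}). Apply $\Theta$ to Proposition \ref{prop:tilt}(1).
\end{proof}

\begin{lemma}\label{lem:four}
Let $T\in\TT$ and $K\in\Sigma$. The map $\Ext^*(T,\Phi^!K)\to\Ext^*(T,\Phi K)$ is bijective in all weights supported on the first four coordinates.
\end{lemma}

\begin{proof}
Let $\mathbb G_m$ act on $E$ with weight $0$ on the first four basis vectors and weight $1$ on the others. Let $X_0\subset X$ and $X_0'\subset X'$ be the corresponding copies of ${\rm Gr}(2,4)$. For an equivariant object $M$, let $M_0$ be the weight zero part of its restriction. Call an object of $\C$ (resp.\ $\C'$) \emph{polynomial} if it is an iterated extension of shifts of bundles from $\TT$ twisted by non--negative (resp.\ non--positive) characters. The bundles in $\Sigma$ are polynomial.

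Let $M\in\C$ be polynomial. By Lemma \ref{lem:bott}, the groups $\Ext^*(T,M)$ and $\Ext^*(\sF^*T,M)$ have non--negative weights, and their weight zero parts restrict isomorphically to the same groups for $M_0$ on $X_0$. The analogous statement holds on $X'$. It follows that $\Phi$ preserves polynomial objects and commutes with $M\mapsto M_0$. By the Koszul resolution of $\Ii$, so does $\Theta$. As $(\Ii,\theta)$ restricts to the same pair on $X_0\times X_0'$, the morphism $(\sigma_K)_0$ is the morphism $\sigma$ for $n=4$.

For $n=4$, the variety $Z$ is the graph of an isomorphism, $\Theta M=M^\vee\otimes\omega$, and $\Phi=\sF_*$ on $\C$. In local coordinates $\sigma$ is given by the tensor $\prod_i(x_i-y_i)^{p-1}=\prod_i\sum_ax_i^ay_i^{p-1-a}$. This tensor is non--degenerate, so $\sigma$ is invertible.
\end{proof}

\subsection{The image of $\sigma$}

\begin{theorem}\label{th:image}
For $K\in\Sigma$, the morphism $\sigma_K$ is a split surjection onto a direct summand $\Psi K$ of $\Phi K$. One has $\Psi\A_i\simeq\Theta\Psi\B_i$ and
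\[
\Psi\B_i\simeq\B_0^{\oplus\beta_i}\oplus\B_1^{\oplus H_{i1}}\oplus\B_2^{\oplus g_i}\oplus\B_3^{\oplus H_{i3}}\oplus\A_2^{\oplus(g_i-H_{i2})}.
\]
\end{theorem}

\begin{proof}
Since $\Theta\sigma_K=\sigma_{\Theta K}$, it suffices to treat $K=\B_i$. Let $I_i(P)$ be the image of $\Hom(P,\Phi^!\B_i)$ in $\Hom(P,\Phi\B_i)$. It is a ${\rm GL}(E)$--submodule.

\smallskip
\emph{Step 1: $\sigma_{\B_0}$ splits.} By Proposition \ref{prop:dec} and Lemma \ref{lem:theta}, it has the form
\[
(\A_2\oplus\B_2)^{\oplus g_0}\oplus\B_0^{\oplus m}\oplus\B_3^{\oplus r}\longrightarrow(\A_2\oplus\B_2)^{\oplus g_0}\oplus\B_0^{\oplus m}\oplus\A_3^{\oplus r}.
\]
The module $\mu_0(\B_2)=\nabla_E(p-2,p-2)$ is simple, its partition being a $p$--core. By Lemma \ref{lem:four} the component of $\sigma$ between the copies of $\B_2$ is invertible. By symmetry, so is the component between the copies of $\A_2$. Split these summands off. By Corollary \ref{cor:ext}, what remains is a scalar matrix between the copies of $\B_0$. Hence $\Psi\B_0$ exists, and it is the sum of $(\A_2\oplus\B_2)^{\oplus g_0}$ and copies of $\B_0$.

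\smallskip
\emph{Step 2: $I_0(\B_0)=J_0$.} Write $I=I_0(\B_0)$ and $N=4p-4$. Both $I$ and $J_0$ are submodules of $\nabla_E(2p-2,2p-2)$. Let $(-)^\natural$ denote the weight space of weight $(1^N)$, a module over the symmetric group $\mathfrak S_N$. In a polynomial module of degree $N$, any weight space with entries less than $p$ embeds in $(-)^\natural$ by polarization.

We have $\nabla_E(2p-2,2p-2)^\natural=D:=(\sU^{\otimes N})^{{\rm SL}_2}$. By Proposition \ref{prop:gl2}(b), the only indecomposable ${\rm SL}_2$--summands of $\sU^{\otimes N}$ with invariants are $k$ and $T(2p-2)$. The subspace $J_0^\natural$ consists of the invariants that extend along $k\subset\Delta(2p-2)$, that is, of the socles of the summands $T(2p-2)$. It is a simple $\mathfrak S_N$--module, since $k\mathfrak S_N\to{\rm End}_G(\sU^{\otimes N})$ is surjective \cite{DP}.

Now $I$ is a quotient of $\Hom_{\C'}(\Phi\B_0,\B_0)$, which pairs with $\Hom_{\C'}(\B_0,\Phi\B_0)$ by composition. The kernels of this pairing come from the summands $\A_3,\A_2$ on one side and $\B_2$ on the other. They are filtered by polynomial modules (in $E$ and in $V$, respectively) tensored with Frobenius twists of positive degree. So they have no weight $\pm(1^N)$, and $I^\natural$ is a quotient of $D^*$.

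The module $D^*$ is a quotient of the permutation module on $(2p-2)$--subsets. Hence $I^\natural$ is generated by a vector of $D$ fixed by $\mathfrak S_{p-1}$. Such a vector lies in the $G_1$--projective summand $S^{p-1}\sU\otimes\sU^{\otimes(N-p+1)}$, hence in $J_0^\natural$. Thus $I^\natural\subset J_0^\natural$. By Lemma \ref{lem:four}, $I$ contains the non--zero weight space of weight $((p-1)^4)$. So $I^\natural\neq0$, and $I^\natural=J_0^\natural$.

The module $J_0$ is a quotient of $\nabla_E(3p-3,p-1)$, hence of $E^{\otimes N}$. It is therefore generated by $J_0^\natural$, and $J_0\subset I$. Finally, $I/J_0\subset Y_0$ has $(I/J_0)^\natural=0$, so it vanishes by Lemma \ref{lem:J}(2). With Lemma \ref{lem:J}(3), this proves the theorem for $\B_0$.

\smallskip
From now on let $i\geq1$. By Lemma \ref{lem:conn}, the map $\Phi^!\varepsilon_i$ is surjective on $\Hom(P,-)$ for $P\in\GG$. Hence
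\begin{equation}\label{eq:gen}
I_i(P)=\text{image of }\Lambda^{4-i}E\otimes\Hom(P,\Psi\B_0),\qquad P\in\GG.
\end{equation}
By Lemma \ref{lem:J}(1), $I_i(\B_0)=J_i$, and $I_i(P)$ surjects onto $\mu_i(P)$ for $P=\B_2,\A_2$.

\smallskip
\emph{Step 3: $I_i(\B_j)$ surjects onto $\mu_i(\B_j)$ for $j=1,3$.} The module $\mu_i(\B_1)=\Ext^1(\Uu,\Phi\B_i)=S^{p-i}E$ is simple or zero, so $\Ext^1(\Uu,\Phi^!\B_i)$ surjects onto it by Lemma \ref{lem:four}. In turn, $\Hom(\B_1,\Phi^!\B_i)$ surjects onto the latter group by (\ref{eq:res}) and Lemma \ref{lem:conn}. The highest weight of the simple module $\mu_i(\B_3)=\bar S^{3p-i}E$ has at most four non--zero entries, unless $p=2$ and $i=1$. So Lemma \ref{lem:four} settles all other cases.

Let $p=2$ and $i=1$. Then $\sF^*\Ee^{(2,1)}=\ker(\Ee^{(4,2)}\to\Oo(3))$, which gives natural maps
\[
\partial\colon{\rm H}^0(M(3))\to\Ext^1(\B_3,\Phi M).
\]
For $M=\A_2$ the source is $\Lambda^4E$, so the image of $\partial$ lies in the image of $\sigma$ by Lemma \ref{lem:four}. The exterior product $E\otimes\A_2\to\A_1$ induces $E\otimes\Lambda^4E\to{\rm H}^0(\A_1(3))\subset\Lambda^3E\otimes\Lambda^2E$. In weight $(1^5)$ this is the inclusion matrix of points in triples of a $5$--set, which has rank $5$. The kernel of $\partial$ for $\A_1$ is a quotient of
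\[
{\rm H}^0(\A_1\otimes\Ee^{(4,2)})=\ker\big(\Lambda^3E\otimes S^2E\twoheadrightarrow\nabla_E(3,1,1)\big),
\]
which has dimension $10-6=4$ in that weight. So $\sigma$ is non--zero on $\Ext^1(\B_3,\Phi^!\A_1)$.

As $\Ext^1(\B_3,\Phi^!\B_0)=0$, sequence (\ref{eq:ses}) gives $\varphi\in I_1(\B_3)$ with non--zero image in $\Ext^1(\B_3,\Phi\A_1)$. If $\varphi$ were not split, it would factor through copies of $\B_2$. It would then lift to $\Lambda^3E\otimes\Phi\B_0$ by Lemma \ref{lem:J}(1), and its image would be zero. So $\varphi$ is non--zero in the simple module $\mu_1(\B_3)$.

\smallskip
\emph{Step 4: conclusion.} Choose a decomposition $\Phi\B_i=\Psi\B_i\oplus L$ as follows. The object $\Psi\B_i$ contains all summands $\B_1,\B_2,\B_3,\A_2$, embedded by maps that factor through $\sigma$, and enough summands $\B_0$ that $\Hom(\B_0,\Psi\B_i)=J_i$. The object $L$ consists of the summands $\A_3$ and of $\dim Y_i$ copies of $\B_0$. The multiplicities in $\Psi\B_i$ are as stated, by Proposition \ref{prop:dec} and Lemma \ref{lem:J}(3). The inclusion of $\Psi\B_i$ factors through $\sigma$, so it remains to show that $\Phi^!\B_i\to L$ vanishes.

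In the $t$--structure defined by $\GG$, the object $L$ lies in the heart, and $\Phi^!\B_i$ lies in non--positive degrees by Lemma \ref{lem:conn}. So it suffices to check vanishing on $\Hom(P,-)$ for $P\in\GG$. By (\ref{eq:gen}), it suffices that $\Lambda^{4-i}E\otimes\Psi\B_0\to L$ vanish. This is clear on the summands $\B_2$ and $\B_0$.

For the summands $\A_2$, let $Q$ be the quotient of $\Hom(\A_2,\Phi\B_i)$ by the composites of maps $\A_2\to\B_j$ with elements of $I_i(\B_j)$, $0\leq j\leq3$. The non--split maps form a submodule $Q_0\simeq\Hom(\A_2,L)$ of $Q$, with factors $\Lambda^2V^{(1)}\otimes Y_i$ and $V^{(1)}\otimes\mu_i(\A_3)$. By Lemma \ref{lem:J}(1),(2), the weights of $Y_i$ and $\mu_i(\A_3)$ have entries $\leq p-1$. So every weight of $Q_0$ has a negative entry. On the other hand, by (\ref{eq:gen}) the image of $I_i(\A_2)$ in $Q$ is a quotient of the polynomial module $\Lambda^{4-i}E\otimes\mu_0(\A_2)$. It therefore meets $Q_0$ in zero, and is spanned by the chosen embeddings of $\A_2$. Hence $I_i(\A_2)=\Hom(\A_2,\Psi\B_i)$, as required.
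\end{proof}

\section{Trace functions and the rank formula}\label{sec:trace}

\subsection{Cycles}
A \emph{cycle} $\gamma$ is a family of objects $K_i\in\C$ and morphisms $\varphi_i\colon K_{i+1}\to\Phi K_i$, indexed by $i\in\mathbb Z/t$. By adjunction it gives a morphism $(\sF^t)^*K_0\to K_0$. For $x\in X(\Fq)$, let $f_\gamma(x)\in k$ be the supertrace of this morphism on the derived fibre at $x$. The cycle is \emph{admissible} if every $\varphi_i$ factors through $\sigma$.

A \emph{cocycle} $\eta$ is a family of objects $L_i\in\C$ and morphisms $\psi_i\colon\Phi L_i\to L_{i+1}$. Let $\langle\gamma,\eta\rangle$ be the supertrace of the composite of the $t$ maps
\[
\Ext^*(K_i,L_i)\to\Ext^*(K_{i+1},L_{i+1}),\qquad u\mapsto\psi_i\circ\Phi u\circ\varphi_i.
\]
Both $f_\gamma$ and $\langle\gamma,\eta\rangle$ are additive in morphisms of distinguished triangles, by the long exact sequences.

\begin{lemma}\label{lem:trace}
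\begin{itemize}
\item[(1)] If $\gamma$ is admissible, then $f_\gamma$ is a linear combination of the functions of admissible cycles with terms in $\GG$.
\item[(2)] For every cocycle $\eta$ there is a function $g$ on $X(\Fq)$ such that $\langle\gamma,\eta\rangle=\sum_xf_\gamma(x)g(x)$ for all $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Write each $K_i$ as a bounded complex of sums of bundles from $\GG$, and consider its stupid truncations. Lemma \ref{lem:conn} gives $\Hom(K_{i+1}^{\geq j},\Phi^!K_i^{<j})=0$. So the lifts $K_{i+1}\to\Phi^!K_i$ extend to morphisms of the truncation triangles. Use additivity and induction on the length.

(2) The same argument, with Proposition \ref{prop:tilt}(1), reduces to the case $L_i\in\TT$. By Proposition \ref{prop:tilt}(3), the $\psi_i$ extend to maps $\sF_*L_i^+\to L_{i+1}^+$, and these induce the same maps on $\Ext^*(K_i,L_i^+)=\Ext^*(K_i,L_i)$. Their composite is Grothendieck dual to a morphism $M\to\sF^t_*M$, where $M=(L_0^+)^\vee\otimes\omega_X$. Let $g$ be its trace function. By Serre duality, $\langle\gamma,\eta\rangle$ is the supertrace of the induced endomorphism of ${\rm H}^*(X,K_0\otimes M)$, as $\dim X$ is even. Since $d\sF=0$, the Woods Hole formula (\cite[III, 6.12]{SGA}, cf.\ \cite{Ful}) says that this supertrace is the sum of the supertraces on the fibres at the points of $X(\Fq)$. These are $f_\gamma(x)g(x)$.
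\end{proof}

Let $\delta(x,y)$ be the characteristic function of $Z(\Fq)$. Let $W$ be the span of the functions $1-\delta(-,y)$ on $X(\Fq)$, for $y\in X'(\Fq)$.

\begin{proposition}\label{prop:span}
The space $W$ is the span of the $f_\gamma$ for admissible $\gamma$.
\end{proposition}

\begin{proof}
For $y\in X'(\Fq)$, the ideal sheaf of ${\rm Gr}(2,y^\perp)\subset X$ is $(\Theta\Oo_y)[3]$. These sheaves for $y,\sF y,\dots,\sF^{t-1}y$, with their natural Frobenius maps, form a cycle $\gamma_y$. The Koszul resolution shows that $f_{\gamma_y}=1-\delta(-,y)$. The maps of $\gamma_y$ are instances of (\ref{eq:sigma}). By naturality with respect to $\pr\Oo_y\to\Oo_y$, they factor through $\sigma$. So $\gamma_y$ is admissible.

Conversely, let $\gamma$ be admissible. Then $\varphi_i=\sigma\circ\Theta\psi_i$ for a cocycle $\eta=(L_i,\psi_i)$ on $X'$ with $L_i=\Theta K_i$. For $x\in X(\Fq)$ and $x_i=\sF^ix$ we have
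\[
\Ext^*(K_i,\Oo_{x_i})=\Ext^{*+3}(\Ii,\Oo_{x_i}\boxtimes L_i)=\Ext^*(\Theta\Oo_{x_i},L_i).
\]
On the middle groups consider the maps $w\mapsto(1\boxtimes\psi_i)\circ\sF_*w\circ\theta$. By the definition of $\sigma$, on the left they are the transposes of the maps defining $f_\gamma(x)$. On the right they are, up to a shift, the maps defining $\langle\gamma_x,\eta\rangle$. Lemma \ref{lem:trace}(2) on $X'$ gives
\[
f_\gamma(x)=\pm\sum_y(1-\delta(x,y))g(y),
\]
with $g$ and the sign independent of $x$. Thus $f_\gamma\in W$.
\end{proof}

\subsection{A basis of $W$}
Fix a decomposition of each $\Psi K$, $K\in\Sigma$, into bundles from $\Sigma$. A cycle with terms in $\Sigma$ is \emph{basic} if each $\varphi_i$ is the inclusion of one of these summands. The \emph{type} of a cycle is the tuple $(K_i)$, and types are ordered componentwise. A basic cycle is \emph{redundant} if all its terms lie in $\{\A_1,\A_3\}$.

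\begin{proposition}\label{prop:basis}
The functions of the non--redundant basic cycles form a basis of $W$.
\end{proposition}

\begin{proof}
\emph{Independence.} Let $\gamma$ be basic and non--redundant, and let $\eta_\gamma$ be the cocycle of the corresponding projections. Let $\gamma'$ be basic. By Corollary \ref{cor:ext}, only $\Ext^0$ contributes to $\langle\gamma',\eta_\gamma\rangle$. So this number vanishes unless the type of $\gamma'$ is at most that of $\gamma$. For equal types it is $1$ if $\gamma'=\gamma$ and $0$ otherwise. By Lemma \ref{lem:trace}(2) it is a linear function of $f_{\gamma'}$, and independence follows.

\emph{Spanning.} Consider an admissible cycle with terms in $\Sigma$. By Theorem \ref{th:image}, each $\varphi_i$ is a combination of chosen inclusions and of composites $K_{i+1}\to K'\to\Psi K_i$ with $K'>K_{i+1}$. In the second case we may absorb the map $K_{i+1}\to K'$ into $\varphi_{i+1}$. This preserves the function and admissibility, and raises the type. So the function is a combination of the functions of basic cycles of the same or higher type. By Lemma \ref{lem:trace}(1) and Proposition \ref{prop:span}, the basic cycles span $W$.

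It remains to eliminate the redundant ones. Let $a,b\in\{1,3\}$, and let $\varphi\colon\B_b\to\Psi\B_a$ be a chosen inclusion. Lift it to $\Phi^!\B_a$. Since $\Ext^1(\B_0,\Phi^!\A_a)=0$, the lift extends to a morphism from the triangle (\ref{eq:ses}) for $b$ to $\Phi^!$ of the triangle for $a$. Composing with $\sigma$, we obtain a morphism of triangles whose first component is a map $\bar\varphi\colon\A_b\to\Psi\A_a$.

The maps $\bar\varphi$ are linearly independent modulo non--split maps. Indeed, if a combination of them is not split, its composite with $\B_b[-1]\to\A_b$ vanishes by Corollary \ref{cor:ext}. The same combination of the $\varphi$ then lifts to a sum of copies of $\Phi\B_0$. As $\Phi\B_0$ has no summand $\B_b$, the combination is trivial. There are $H_{ab}$ maps $\bar\varphi$, so they form a basis of the multiplicity space of $\A_b$ in $\Psi\A_a$.

Hence, modulo higher types, the function of a redundant cycle is a combination of functions of cycles $(\bar\varphi_i)$. By additivity, each of these is a combination of functions of admissible cycles with terms $\B_0$ and of the cycle $(\varphi_i)$. All of those have higher type. Descending induction on the type completes the proof.
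\end{proof}

\begin{theorem}\label{th:main}
Let $p$ be any prime, $q=p^t$ and $n\geq4$. With the matrices of {\rm(\ref{eq:matrices})},
\[
\rk_pM_{2,n-2}(n,q)=1+\tr A^t+\tr H^t-\tr\bar H^t.
\]
\end{theorem}

\begin{proof}
First let $n\geq4p$. The size of the matrix $(\delta(x,y))=M_{2,n-2}(n,q)$ and all its row and column sums are $1$ modulo $p$. So it respects the decomposition of functions into constants and functions of sum zero, and its rank is $1+\dim W$.

The number of basic cycles is $\tr B^t$, where $B$ is the $7\times7$ matrix of multiplicities in Theorem \ref{th:image}. This matrix commutes with the involution $\A_i\leftrightarrow\B_i$. Over $\mathbb Q$ it acts by $A$ on the invariants and by $H$ on the anti--invariants. The number of redundant cycles is $\tr\bar H^t$. Proposition \ref{prop:basis} gives the formula.

Now fix $q$. The right side is a polynomial in $n$, so it suffices to show that the left side is one for $n\geq4$. Let $W(n)$ be the space of functions on $\Fq^n\times\Fq^n$ spanned by the characteristic functions of the sets $S\times S$ with ${\rm codim}\,S\leq2$. Its dimension is the $p$--rank of the inclusion matrix of subspaces of dimension $\leq2$ in subspaces of codimension $\leq2$. Gaussian binomial coefficients are $1$ modulo $p$. So for $n\geq4$ the row of a subspace of dimension less than $2$ is the sum of the rows of the $2$--dimensional subspaces containing it, and dually for columns. Hence $\dim W(n)=\rk_pM_{2,n-2}(n,q)$.

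The spaces $W(n)$ are stable under pullback by linear maps, in particular by coordinate projections. Therefore $W(n)=\bigoplus_JW_J$, where $J$ runs over the subsets of $\{1,\dots,n\}$ and $W_J$ consists of the functions whose reduced monomials involve exactly the coordinates with indices in $J$. The dimension of $W_J$ depends only on $|J|$. It vanishes for $|J|>4(q-1)$, since the spanning functions have degree at most $4(q-1)$. So $\dim W(n)$ is a fixed finite linear combination of the binomial coefficients $\binom nm$.
\end{proof}

\section{Lines and planes of ${\rm PG}(4,q)$}\label{sec:ex}

For $n=4$ the inclusion matrix is the identity, and (\ref{eq:main}) must return $(q^2+1)(q^2+q+1)$. Evaluating (\ref{eq:matrices}) indeed gives $4745$ for $q=8$ and $7462$ for $q=9$. Now let $n=5$.

\subsection{Characteristic two}
Here
\[
A=\begin{pmatrix}40&0&2&0\\160&5&10&1\\40&1&10&5\\75&0&5&10\end{pmatrix},\qquad
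H=\begin{pmatrix}5&10&1\\1&10&5\\0&5&10\end{pmatrix}.
\]
The $2$--rank of lines versus planes of ${\rm PG}(4,2^t)$ is $1+\tr A^t+\tr H^t-5^t-10^t$. For $t=1,2,3$ it equals $76$, $2226$, $86266$.

\subsection{Characteristic three}
Here
\[
A=\begin{pmatrix}390&0&20&0\\1545&15&99&15\\476&5&55&30\\835&1&50&45\end{pmatrix},\qquad
H=\begin{pmatrix}15&51&15\\5&45&30\\1&30&45\end{pmatrix}.
\]
The $3$--rank is $551$ for $q=3$ and $184771$ for $q=9$.

\end{document}
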